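\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\PA}{\textup{\texttt{PA}}}
\DeclareMathOperator{\SGS}{\textup{\texttt{SGS}}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Pos}{\mathfrak{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Simplicial oriented geometries and groupoids]{A short proof of the
groupoid characterization of simplicial oriented geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Dyer and Wang which
identifies simplicial oriented matroids with certain groupoids with root
systems and shows that this class is closed under hypercontraction. The proof
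first observes that meets and joins of inversion sets do not depend on the
object at which they are computed. This gives closure under hypercontraction,
and a single induction then gives the circuit axioms. Only basic facts about
circuits, topes and covectors of oriented matroids are quoted.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of a Coxeter group depends only on the way its elements
change the signs of roots. The same mechanism is present in the groupoids of
Brink and Howlett \cite{bh} and in Weyl groupoids \cite{HY}, and Dyer
\cite{rootoid1}, \cite{rootoid2} developed a general theory around it. Its
concrete objects are signed groupoid sets: groupoids which act on sets of
roots, with a choice of positive roots at every object. Each morphism has an
inversion set, and inclusion of inversion sets defines a weak order at each
object.

An oriented matroid provides an example, with one object for each tope. The
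weak orders are then its tope posets. Bj\"orner, Edelman and Ziegler
\cite{BEZ} proved that these are all lattices exactly when the oriented
matroid is simplicial. Dyer conjectured in \cite{rootoid2}, and Dyer and Wang
proved in \cite[Theorem 4.7]{DW}, that the oriented matroid need not be given
in advance. A finite, connected, simply connected signed groupoid set whose
weak orders are lattices, and which satisfies a condition on their atoms,
always comes from a simplicial oriented matroid. Their theorem also shows that
this class is stable under an operation called hypercontraction. We prove all
parts of it as Theorem \ref{main}.

The proof in \cite{DW} is the only earlier one known to us, and the recent
paper \cite{DG} refers to it for the result. It has three stages. A calculus
of squares of morphisms, followed by two nested iterations (the zig-zag
construction), gives stability under hypercontraction. Next, Handa's
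characterization of oriented matroids by their topes \cite{Handa} is
translated into groupoid language and applied. Finally, simpliciality is
obtained from \cite{BEZ}. Other characterizations by topes, due to da Silva
\cite{daS} and to Knauer and Marc \cite{KM}, are available for the second
stage, but they too are substantial theorems.

We keep the order of these three stages and prove each of them directly. The
main simplification is Lemma \ref{base}: if two sets are inversion sets at
each of two objects, then they have the same meet and the same join at both.
Its proof takes a few lines, and it replaces both the squares and the zig-zag
construction. The oriented matroid is then produced by checking circuit
elimination (Proposition \ref{elim}). That proposition is a case of Handa's
theorem, and Proposition \ref{simp} is the theorem of Bj\"orner, Edelman and
Ziegler. We claim no priority for these two steps. Their short proofs are
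included so that none of the work is left to a citation, and no result of
\cite{DW}, \cite{Handa}, \cite{daS} or \cite{KM} is used.

\section{Preliminaries}

\subsection{Sign families}\label{fam}
Let $E$ be a finite set with a fixed point free involution $x\mapsto -x$. For
$Y\subseteq E$ put $\pm Y:=Y\cup -Y$, and call $Y$ a \emph{signed set} if
$Y\cap -Y=\emptyset$. A \emph{sign family} is a non-empty set $\T$ of signed
sets $H$, all with the same $\pm H$. The elements outside $\pm H$ are its
\emph{loops}. A subset of $E$ is \emph{feasible} if some member of $\T$
contains it. Two elements are \emph{parallel} if they lie in the same members
of $\T$, and $[x]$ denotes the parallelism class of $x$.

For $H\in\T$, we order the set
\[
W(H)=W_{\T}(H):=\{H\sm K\mid K\in\T\}
\]
by inclusion. For $P\subseteq H$, write $H^P:=(H\sm P)\cup -P$, so that
$P\in W(H)$ if and only if $H^P\in\T$. If $K=H^P\in\T$ and
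$Q\subseteq H\cap K$, then $K^Q=H^{P\cup Q}$, and therefore
\begin{equation}\label{shift}
Q\in W(K)\iff P\cup Q\in W(H).
\end{equation}

Call $\T$ \emph{complete} if every $W(H)$ is a lattice. Call it
\emph{preprincipal} if, for every $H$, each atom of $W(H)$ is contained in or
disjoint from each member of $W(H)$. The members of $W(H)$ are unions of
parallelism classes, so this says that every atom is a parallelism class.

Call $\T$ \emph{symmetric} if $H\in \T$ implies $-H\in\T$. In that case
$W(H)=\{H\cap K\mid K\in\T\}$, and $W(H)$ is closed under complementation in
$H$. In general, deleting a common subset from all members of $\T$ gives a
sign family with the same posets $W(H)$. Put $I:=\bigcap_{H\in\T}H$ and
$\T^\circ:=\{H\sm I\mid H\in\T\}$. The union of the members of $W(H)$ is
$H\sm I$. Hence every $W(H)$ has a greatest element if and only if
$H^{H\sm I}\in\T$ for all $H$, that is, if and only if $\T^\circ$ is
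symmetric. In particular,
\begin{equation}\label{compl}
\parbox{0.8\textwidth}{if $\T$ is complete, then $\T^\circ$ is symmetric and
each $W(H)$ is closed under complementation in its greatest element.}
\end{equation}

In the terminology of \cite{DW}, a symmetric sign family is a
\emph{preacycloid} with at least one tope. It is an \emph{acycloid} if it is
preprincipal, and it is \emph{simple} if all parallelism classes are
singletons. A simple one has no loops, since a loop $x$ is parallel to $-x$.

\subsection{Oriented matroids}\label{om}
All oriented matroids here are finite, and ``circuit'' means proper circuit.
We use the following standard facts; see \cite{FL} and
\cite[Chapters 3 and 4]{OM}.

\smallskip
(O1) A set $\mathcal{C}$ of non-empty signed sets is the set of circuits of a
(unique) oriented matroid $M$ on $E$ if and only if it is closed under
negation, no member contains another, and the following \emph{elimination
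axiom} holds. If $C,D\in\mathcal{C}$, $C\neq -D$ and $e\in C\cap -D$, then
$(C\cup D)\sm\{e,-e\}$ contains a member of $\mathcal{C}$. The closure
$\cx(Y)$ of $Y\subseteq E$ consists of $Y$ and those $x$ for which
$-x\in C\subseteq Y\cup\{-x\}$ for some circuit $C$.

\smallskip
(O2) The topes of $M$ are the maximal signed sets which contain no circuit.
They form a symmetric sign family $\T(M)$, with the same loops as $M$. Thus
the circuits are the minimal infeasible signed sets, and $\T(M)$ determines
$M$.

\smallskip
(O3) A signed set $B$ is independent in the underlying matroid if and only if
$\pm B$ contains no circuit. If $B$ is independent and $B'\subseteq B$, there
is a signed set $Z$ such that $Z\cap\pm B=B'$ and
$Z\circ J:=Z\cup(J\sm -Z)$ is a tope for every tope $J$. (Extend $B$ to a
basis, and let $Z$ be the covector obtained by composing the fundamental
cocircuits of the elements of $B'$.)

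\smallskip
Suppose that $M$ has no loops and $Y$ is feasible. By (O1) and (O2), an
element $x$ lies in $\cx(Y)$ exactly when $Y\cup\{-x\}$ is infeasible. That
is,
\begin{equation}\label{closure}
\cx(Y)=\bigcap\{H\in\T(M)\mid Y\subseteq H\}.
\end{equation}
Since $\T(M)$ is symmetric, this gives $\cx(\{x\})=[x]$.

One calls $M$ \emph{simple}, or an \emph{oriented geometry}, if it has no
loops and its singletons are closed. By the above, this happens exactly when
$\T(M)$ is simple. A tope $H$ of an oriented geometry has a unique minimal
subset $\ex(H)$ with closure $H$, and the geometry is \emph{simplicial} if
$|\ex(H)|$ equals the rank for all $H$. A general $M$ is \emph{simplicial} if
its simplification is. The simplification is obtained by deleting the loops
and collapsing each remaining parallelism class to a point, which does not
change the posets $W(H)$ up to isomorphism.

The next lemma is standard. It allows us to call $\T(M)$ the \emph{tope
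acycloid} of $M$.

\begin{lemma}\label{acyc}
For every oriented matroid $M$, the family $\T(M)$ is preprincipal.
\end{lemma}

\begin{proof}
Suppose that an atom $H\sm K$ of $W(H)$ contains non-parallel elements $x$ and
$y$. By symmetry of $\T(M)$, the set $\{x,-y\}$ is feasible. The signed sets
$(H\cap K)\cup\{x,-y\}$ and $(H\cap K)\cup\{-x,y\}$ are infeasible, since a
tope $J$ containing either would satisfy
$\emptyset\neq H\sm J\subsetneq H\sm K$. So they contain circuits $C$ and $D$
respectively. Neither circuit lies in $H$ or in $K$, whence $x,-y\in C$ and
$-x,y\in D$. If $C=-D$, then $C=\{x,-y\}$, which is feasible. Otherwise,
eliminating $x$ gives a circuit inside $(H\cap K)\cup\{y,-y\}$. Being a signed
set, it lies in $H$ or in $K$. Both cases are impossible.
\end{proof}

\subsection{Groupoids with root systems}
We recall the definitions from \cite{rootoid1} and \cite{DW}. A \emph{signed
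groupoid set} $R=(G,\Phi,\Phi^+)$ has a groupoid $G$ and, for each object $a$,
a set ${}_a\Phi$ of \emph{roots} with a fixed point free involution. A subset
${}_a\Phi^+$ of \emph{positive} roots contains one root from each orbit of the
involution. The groupoid acts on these sets, compatibly with the involutions.
The \emph{inversion set} of $g\colon b\to a$ is
$\Phi_g:={}_a\Phi^+\cap g(-{}_b\Phi^+)$.

We say that $R$ is \emph{finite} if $G$ and all ${}_a\Phi$ are finite. It is
\emph{connected and simply connected} if $G$ is non-empty and has exactly one
morphism $b\to a$ for all $a$ and $b$. It is \emph{faithful} if only identity
morphisms have empty inversion sets. In that case, inclusion of inversion sets
is a partial order on the morphisms with codomain $a$, the \emph{weak order}
at $a$. A finite, faithful $R$ is called
\begin{itemize}
\item \emph{antipodal} if each weak order has a greatest element, and
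\emph{complete} if each weak order is a lattice;
\item \emph{preprincipal} if $\Phi_s\subseteq\Phi_g$ or
$\Phi_s\cap\Phi_g=\emptyset$ whenever $s$ is an atom of a weak order and $g$
has the same codomain as $s$;
\item \emph{principal} if $G$ is generated by the \emph{simple} morphisms
(those $s$ with $|\Phi_s|=1$) and each morphism $g$ has length $|\Phi_g|$ in
these generators;
\item \emph{real} if the sign of each root is changed by some morphism;
\item \emph{compressed} if any two distinct roots at an object are sent to
roots of opposite signs by some morphism.
\end{itemize}

\subsection{}\label{dict}
Let $R$ be faithful, finite, connected and simply connected. Use the morphisms
to identify all the sets ${}_a\Phi$ with one set $E$, on which they then act
trivially, and put $H_a:={}_a\Phi^+$. The morphism $b\to a$ has inversion set
$H_a\sm H_b$, so $a\mapsto H_a$ is injective. Thus $R$ is determined up to
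isomorphism by the loopless sign family
\[
\Pos(R):=\{H_a\mid a\text{ is an object of }G\},
\]
and every loopless sign family arises in this way. The weak order at $a$ is
$W(H_a)$. Hence $R$ is complete, or preprincipal, exactly when $\Pos(R)$ is.
It is real exactly when $I:=\bigcap_a H_a$ is empty, and compressed exactly
when the parallelism classes of $\Pos(R)$ are singletons.

By \ref{fam}, $R$ is antipodal if and only if $\Pos(R)^\circ$ is symmetric.
This preacycloid is then denoted $\PA(R)$, and its set of loops is $\pm I$.
Conversely, let $A$ be a symmetric sign family, and choose a signed set $L^+$
such that $\pm L^+$ is its set of loops. Then $\SGS(A)$ denotes the signed
groupoid set given by $\{H\cup L^+\mid H\in A\}$. Its isomorphism type does
not depend on $L^+$. We have $\PA(\SGS(A))=A$, and taking $L^+=I$ shows that
$\SGS(\PA(R))\cong R$.

\section{The generalized Brink--Howlett construction}

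In this section we describe hypercontractions as subfamilies of a sign family,
and show that they inherit completeness and preprincipality.

\subsection{}\label{hyper}
For faithful $R$, the generalized Brink--Howlett construction of \cite{DW} is
the following signed groupoid set $R^\square$. An object is a pair $(a,X)$,
where $X$ is a set of morphisms of $G$ with codomain $a$. Its roots and
positive roots are those of $a$. A morphism $(a,X)\to(b,Y)$ is a morphism
$f\colon a\to b$ of $G$ such that
$\{f(\Phi_g)\mid g\in X\}=\{\Phi_h\mid h\in Y\}$, and it acts on roots as $f$
does. The connected components of $R^\square$ are the
\emph{hypercontractions} of $R$.

For a sign family $\T$ and a set $\X$ of subsets of $E$, define
\[
\T_\X:=\{H\in\T\mid \X\subseteq W(H)\}.
\]
Let $R$ be as in \ref{dict}, and take $\X=\{\Phi_g\mid g\in X\}$. Since
morphisms act trivially on $E$, the component of $(a,X)$ has exactly one
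object $(b,Y)$ for each $b$ with $\X\subseteq W(H_b)$, and no others. There is
exactly one morphism from any of these objects to any other. So this
hypercontraction is faithful, finite, connected and simply connected, and its
sign family is $\Pos(R)_\X$.

\begin{lemma}\label{base}
Let $\T$ be a complete sign family, $H,K\in\T$ and $Q,Q'\in W(H)\cap W(K)$.
Then $Q$ and $Q'$ have the same meet in $W(H)$ as in $W(K)$, and also the same
join.
\end{lemma}

\begin{proof}
By \eqref{compl} we may assume that $\T$ is symmetric. Let $*$ stand for
$\wedge$ or $\vee$, and let $N_H$ and $N_K$ be the values of $Q*Q'$ in $W(H)$
and $W(K)$. The set $H\cap K$ belongs to both lattices and contains $Q$ and
$Q'$, so it contains $N_H$ and $N_K$. Put $P:=H\sm K$. By \eqref{shift}, the
map $U\mapsto P\cup U$ is an isomorphism from the interval
$[\emptyset,H\cap K]$ of $W(K)$ onto the interval $[P,H]$ of $W(H)$. Computing
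in $W(H)$, we get
\[
N_H=Q*Q'\subseteq (P\cup Q)*(P\cup Q')=P\cup N_K .
\]
Since $N_H$ is disjoint from $P$, it follows that $N_H\subseteq N_K$. Now
exchange $H$ and $K$.
\end{proof}

\begin{proposition}\label{stable}
Let $\T$ be a complete sign family, and suppose that $\T':=\T_\X$ is
non-empty. Write $W=W_\T$ and $W'=W_{\T'}$.

\textup{(a)} For $H\in\T'$, the poset $W'(H)$ is a sublattice of $W(H)$. In
particular, $\T'$ is complete.

\textup{(b)} If $\T$ is preprincipal, then so is $\T'$.
\end{proposition}

\begin{proof}
(a) Let $P,Q\in W(H)$. By \eqref{shift}, each of the conditions $P\in W(H^Q)$
and $Q\in W(H^P)$ says that $P\cap Q=\emptyset$ and $P\cup Q\in W(H)$. They
are therefore equivalent, and so
\[
W'(H)=W(H)\cap\bigcap_{P\in\X}W(H^P).
\]
By Lemma \ref{base}, this set is closed under the meet and join of $W(H)$.

(b) Let $Q$ be an atom of $W'(H)$ and let $Q'\in W'(H)$. Denote the greatest
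element of $W'(H)$ by $\Omega$. By (a) and \eqref{compl}, the set
$\Omega\sm Q'$ also lies in $W'(H)$. Choose an atom $S\subseteq Q$ of $W(H)$.
As $\T$ is preprincipal, one of the two sets $Q'$ and $\Omega\sm Q'$, say $U$,
contains $S$. The meet $Q\wedge U$ in $W(H)$ contains $S$, and it lies in
$W'(H)$ by (a). Hence it equals the atom $Q$. Thus $Q\subseteq U$, so $Q$ is
contained in or disjoint from $Q'$.
\end{proof}

\section{Main result and its proof}

We first show that a complete, preprincipal, symmetric sign family comes from
an oriented matroid, and then that completeness expresses simpliciality.

\begin{lemma}\label{cross}
Let $\T$ be a complete, preprincipal sign family for which $\{f\}$ and
$\{-f\}$ are feasible. Then
\[
\T/f:=\{H\sm[f]\mid H\in\T,\ [f]\in W(H)\}
\]
is a complete, preprincipal sign family. A set $Y$ is feasible for $\T/f$ if
and only if both $Y\cup\{f\}$ and $Y\cup\{-f\}$ are feasible for $\T$.
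\end{lemma}

\begin{proof}
If $Y\subseteq H\sm[f]$ with $[f]\in W(H)$, then $Y\cup\{f\}\subseteq H$ and
$Y\cup\{-f\}\subseteq H^{[f]}$. Conversely, suppose that
$Y\cup\{f\}\subseteq H$ and $Y\cup\{-f\}\subseteq K$, where $H,K\in\T$ are
chosen with $|H\sm K|$ least. Take an atom $S\subseteq H\sm K$ of $W(H)$. Then
$Y\subseteq H^S$ and $|H^S\sm K|<|H\sm K|$, so $f\notin H^S$. Hence $f\in S$.
Since $\T$ is preprincipal, $S=[f]$, and thus $Y\subseteq H\sm[f]\in\T/f$.

The case $Y=\emptyset$ shows that $\T/f$ is non-empty. It is obtained from
$\T_{\{[f]\}}$ by deleting $[f]$ from every member, so it is complete and
preprincipal by Proposition \ref{stable}.
\end{proof}

\begin{proposition}\label{elim}
A complete, preprincipal, symmetric sign family is the set of topes of exactly
one oriented matroid.
\end{proposition}

\begin{proof}
Define the \emph{circuits} of a sign family to be its minimal infeasible
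signed sets. We verify the elimination axiom for every complete, preprincipal
sign family $\T$, symmetric or not. Let $C$ and $D$ be circuits with
$C\neq -D$, and let $e\in C\cap -D$. It is enough to find an infeasible signed
set inside $(C\cup D)\sm\{e,-e\}$. We use induction on $|C\cap -D|$, for all
$\T$ at once.

Suppose that $C\cap -D=\{e\}$. Then $(C\cup D)\sm\{e,-e\}$ is itself a signed
set. The element $e$ is not a loop, since otherwise $C=\{e\}=-D$ by
minimality. So a member of $\T$ containing this signed set would contain $e$
or $-e$, and hence $C$ or $D$. The set is therefore infeasible.

Otherwise, choose $f\neq e$ in $C\cap -D$. The sets $\{f\}\subsetneq C$ and
$\{-f\}\subsetneq D$ are feasible, so Lemma \ref{cross} applies. We claim that
$C':=C\sm\{f\}$ is a circuit of $\T/f$. It is infeasible for $\T/f$, because
$C'\cup\{f\}$ is infeasible for $\T$. Some member of $\T$ contains $C'$. That
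member cannot contain $f$, so it contains $-f$. Thus for each $x\in C'$, both
$(C'\sm\{x\})\cup\{-f\}$ and $(C'\sm\{x\})\cup\{f\}=C\sm\{x\}$ are feasible
for $\T$. Hence $C'\sm\{x\}$ is feasible for $\T/f$, proving the claim. The
criterion in Lemma \ref{cross} is symmetric in $f$ and $-f$, so
$D':=D\sm\{-f\}$ is also a circuit of $\T/f$.

Now $C'\neq -D'$ and $e\in C'\cap -D'=(C\cap -D)\sm\{f\}$. By induction, some
signed set $Y\subseteq(C'\cup D')\sm\{e,-e\}$ is infeasible for $\T/f$. It
contains neither $f$ nor $-f$. So $Y\cup\{f\}$ and $Y\cup\{-f\}$ are signed
sets inside $(C\cup D)\sm\{e,-e\}$, and by Lemma \ref{cross} one of them is
infeasible for $\T$. This completes the induction.

If $\T$ is also symmetric, the other conditions in (O1) are clear, and the
circuits of $\T$ are those of an oriented matroid. By (O2), its topes are the
maximal feasible sets, which are the members of $\T$. Uniqueness also follows
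from (O2).
\end{proof}

The next result is \cite[Theorems 6.3 and 6.5]{BEZ}. The last paragraph of the
proof is the local-to-global argument of that paper, arranged as in Newman's
diamond lemma \cite{Newman}.

\begin{proposition}\label{simp}
An oriented matroid $M$ is simplicial if and only if $\T(M)$ is complete.
\end{proposition}

\begin{proof}
By \ref{om} we may assume that $M$ is simple. By Lemma \ref{acyc}, the atoms
of $W(H)$ are then singletons. Let $\Delta(H)$ be their union. By
\eqref{closure}, a set $Y\subseteq H$ has closure $H$ if and only if no other
tope contains it. This means that $Y$ meets every non-empty member of $W(H)$,
that is, $Y\supseteq\Delta(H)$. Hence $\ex(H)=\Delta(H)$, and this set spans
the underlying matroid. So $M$ is simplicial if and only if every $\Delta(H)$
is independent.

Suppose that $W(H)$ is a lattice. Given $B\subseteq\Delta(H)$, let $P$ be the
join of the atoms $\{s\}$ with $s\in B$. For $t\in\Delta(H)\sm B$, the set
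$H\sm\{t\}\in W(H)$ is an upper bound of these atoms, so $t\notin P$. Thus the
tope $H^P$ contains $(\Delta(H)\sm B)\cup -B$. It follows that every signed
subset of $\pm\Delta(H)$ is feasible, and $\Delta(H)$ is independent by (O3).

Conversely, suppose that $M$ is simplicial. We first show that for any tope
$K$ and any $s,t\in\Delta(K)$, possibly equal,
\begin{equation}\label{local}
\{s,t\}\subseteq F\subseteq\cx(\{s,t\})\qquad\text{for some }F\in W(K).
\end{equation}
Take $Z$ as in (O3), with $Z\cap\pm\Delta(K)=\Delta(K)\sm\{s,t\}$, and put
$F:=K\sm Z$. Then $s,t\in F$. If a tope $J$ contains $s$ and $t$, then the
tope $Z\circ J$ contains $\Delta(K)$ and so equals $K$. This gives
$Z\subseteq K$ and $F\subseteq J$. Hence $F\subseteq\cx(\{s,t\})$ by
\eqref{closure}. Also $K^F=Z\circ(-K)$ is a tope, which proves \eqref{local}.

Since $W(H)$ is finite and has a greatest element, it remains to show that any
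$Q,Q'\in W(H)$ have a meet. The set $Y:=Q\cap Q'$ is an intersection of topes,
so it is closed. Suppose that $P_1\neq P_2$ are both maximal among the members
of $W(H)$ contained in $Y$. Choose such a pair, together with a common lower
bound $P\in W(H)$, so that $|P|$ is as large as possible. Put $K:=H^P$. By
\eqref{shift}, each $P_i\sm P$ is a non-empty member of $W(K)$, so it contains
some $s_i\in\Delta(K)$. Apply \eqref{local} to $s_1$ and $s_2$. The resulting
$F$ lies in $Y$, and $P\cup F\in W(H)$ by \eqref{shift}. Let
$P_3\supseteq P\cup F$ be maximal among the members of $W(H)$ contained in
$Y$. Then $P\cup\{s_i\}\in W(H)$ is a common lower bound of $P_i$ and $P_3$.
The choice of $P$ forces $P_1=P_3=P_2$, a contradiction.
\end{proof}

We can now prove \cite[Theorem 4.7]{DW}.

\begin{theorem}\label{main}
\textup{(a)} If $A$ is the tope acycloid of a simplicial oriented matroid $M$,
then $R:=\SGS(A)$ is faithful, finite, connected, simply connected,
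preprincipal and complete.

\textup{(b)} Conversely, a signed groupoid set $R$ with these six properties
is antipodal, and $A:=\PA(R)$ is the tope acycloid of exactly one oriented
matroid $M$. This $M$ is simplicial.

\textup{(c)} For $R$, $A$ and $M$ as in \textup{(a)} or \textup{(b)}, these
conditions are equivalent:
\begin{enumerate}
\item $R$ is real and principal;
\item $R$ is real and compressed;
\item $A$ is a simple acycloid;
\item $M$ is a simplicial oriented geometry.
\end{enumerate}

\textup{(d)} For $R$ as in \textup{(a)} or \textup{(b)}, each hypercontraction
of $R$ has the same six properties. It is therefore isomorphic to
$\SGS(\T(M'))$ for a simplicial oriented matroid $M'$, which is unique up to
isomorphism.
\end{theorem}

\begin{proof}
(a) The first four properties hold by construction. The weak orders of $R$ are
the posets $W_A(H)$, so the last two follow from Lemma \ref{acyc} and
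Proposition \ref{simp}.

(b) A finite lattice has a greatest element, so $R$ is antipodal. By
\ref{dict}, the sign family $A=\Pos(R)^\circ$ is complete, preprincipal and
symmetric. Apply Propositions \ref{elim} and \ref{simp}.

(c) By \ref{dict}, $R$ is real if and only if $A$ has no loops, and then
$A=\Pos(R)$. This gives (2)$\iff$(3). The equivalence (3)$\iff$(4) holds by
\ref{om}, since $M$ is simplicial.

Assume (2), so that all atoms are singletons. Given $H,K\in A$, replace $H$ by
$H^S$ for an atom $S\subseteq H\sm K$ of $W(H)$, and repeat. This reaches $K$
through $|H\sm K|$ simple morphisms. No fewer will do, since a simple morphism
reverses only one pair $\{x,-x\}$. So (1) holds.

Assume (1). The sign of any root $x$ is changed by some morphism, and hence by
some simple morphism. Thus $\{x\}=H\sm K$ for some $H,K\in A$, and so
$[x]=\{x\}$. This is (2).

(d) The first assertion is \ref{hyper} together with Proposition \ref{stable}.
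The second follows from (b) and \ref{dict}.
\end{proof}

\section{Final comments}

\subsection{}
The results on $R^\square$ in \cite[Section 3]{DW} do not assume simple
connectivity. We have treated only the simply connected case, which is all
that the main theorem concerns. The sublattice property in Proposition
\ref{stable}(a) is implicit in that section: closure under joins is proved
with squares, and closure under meets follows from the zig-zag construction.
Lemma \ref{base} obtains both from one inclusion.

\subsection{}
In Lemma \ref{cross} and Proposition \ref{elim}, completeness serves only to
ensure that the iterated contractions $\T/f$ remain preprincipal. The same
induction therefore shows that an acycloid whose iterated contractions are all
acycloids comes from an oriented matroid. This is the harder direction of
Handa's theorem \cite{Handa}.

\subsection{}
Dyer and Wang ask whether hypercontractions of realizable simplicial oriented
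matroids are realizable, and whether the class of all finite oriented matroids
is closed under hypercontraction. The arguments above do not settle either
question.

\end{document}
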